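# A universally optimal protocol for symmetric inference under local differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one fixed locally private protocol is optimal for all label-invariant inference tasks about a discrete distribution at once. It matches every fully interactive protocol, at every privacy level, up to a constant factor in the number of users and a polynomially small slack in accuracy. The protocol uses two rounds. With a larger slack, whose exponent cannot be improved in general, one round of RAPPOR suffices. We also determine the minimax rate of locally private entropy estimation up to absolute constants, a problem left open by Asoodeh and Zhang. The main tool is a χ² contraction inequality for complex-valued inputs that holds under arbitrary interaction.

## 1. Introduction

Each of $n$ users holds an independent sample from an unknown distribution $p$ in the simplex $\Delta_k$. The users post randomized messages publicly. A *fully interactive* protocol may use shared randomness and any number of rounds, and may query each user repeatedly. It is $\varepsilon$-locally differentially private ($\varepsilon$-LDP) if changing one user's sample changes the probability of any set of transcripts by a factor of at most $e^\varepsilon$.

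Unless qualified, "protocol" means a fully interactive $\varepsilon$-LDP protocol. Put
$$\Psi=e^{-\varepsilon}(e^\varepsilon-1)^2,\qquad \beta=1/\Psi .$$
Thus $\Psi\asymp\varepsilon^2$ for $\varepsilon\le1$ and $\Psi\asymp e^\varepsilon$ for $\varepsilon\ge1$. Constants are absolute unless indicated.

### 1.1 Previous results

**Contraction.** Sharpening [2, 3], Asoodeh and Zhang [1] proved that $\chi^2(pK\|qK)\le\Psi\|p-q\|_1^2$ for every $\varepsilon$-LDP channel $K$. This inequality compares two fixed distributions. Sharp lower bounds for large-alphabet functionals require comparing two mixtures.

**Entropy.** Without privacy, the minimax squared error is of order $k^2/(n\log k)^2+(\log k)^2/n$ for $n\gtrsim k/\log k$ [4, 5, 6]. Under LDP with $\varepsilon\le1$, the paper [1] proved a lower bound of order $\min\{1,1/(n\varepsilon^2)\}\log^2k$ and noted that the optimal rate was open. The estimator of [7] achieves $k^2/(n\varepsilon^2)$ up to logarithms.

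The strongest prior work is by Issartel [8]. For non-interactive mechanisms with $\varepsilon<1$, he closes the polynomial gaps for entropy and power sums, using plug-in type estimators for the upper bounds. He also proves the first moment-matching lower bound under LDP. In his model, for $n\varepsilon^2\gtrsim k^2\log k$, it yields the lower bound $k^2/(n\varepsilon^2\log^3k)$. That special case of our lower bound is therefore not new.

**Interaction.** Full interaction can reduce sample complexity exponentially [9]. It does not help for simple hypothesis testing [10] or for several mean estimation problems [11]. Uniformity testing needs $\Theta(k^{3/2})$ users with one round and private coins, but only $O(k)$ with shared randomness or interaction [12, 13].

**Universality.** Without privacy, single estimators are known to be optimal for broad classes of symmetric properties [14, 15, 16]. There, all competitors see the same data. Under LDP each competitor designs its own adaptive experiment, and I know of no comparable theorem.

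### 1.2 New results

Let $d(p,q)=\min_\pi\sum_i|p_i-q_{\pi(i)}|$ be the $\ell_1$ distance up to relabelling, and let $B(p,\delta)=\{q\in\Delta_k:d(p,q)\le\delta\}$.

Call $p$ and $q$ **$(n,\delta)$-confusable** if there are priors on $B(p,\delta)$ and $B(q,\delta)$ such that, for every $n$-user protocol, the two resulting transcript laws are within total variation $1/10$.

**Theorem 1 (universality).** For every $\eta\in(0,1)$ there is a constant $C_\eta$ such that the following holds for all $k\ge C_\eta$, $n\ge1$ and $\varepsilon>0$. Put
$$\sigma=\frac1{\sqrt{n\Psi}}+\frac1n,\qquad \delta_2=k^\eta\big(\sqrt\sigma+n^{-1/3}\big),\qquad \delta_1=\delta_2+k^\eta\sigma\sqrt k .$$
For each $r\in\{1,2\}$ there is an $r$-round protocol with at most $C_\eta n$ users that outputs a set $\mathcal C\subseteq\Delta_k$ and a point $\hat p$ such that:

1. For every $p$, with probability at least $0.99$, both $p$ and $\hat p$ lie in $\mathcal C$.
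2. Any two members of $\mathcal C$ are $(n,\delta_r)$-confusable.

Each user speaks once, no shared randomness is used, and $\hat p$ is computed by a linear program of size polynomial in $k$. For $r=1$ the users simply run the unary-encoding form of RAPPOR.

**Corollary 2.** Let $F$ map $\mathcal P\subseteq\Delta_k$ into a metric space. Suppose some $n$-user protocol has the following guarantee: for every $p\in\mathcal P$, on samples from any $q\in B(p,\delta_r)$, its output is within $\alpha$ of $F(p)$ with probability at least $2/3$. Then $F(\mathcal C\cap\mathcal P)$ has diameter at most $2\alpha$.

*Proof.* Suppose $p,p'\in\mathcal C\cap\mathcal P$ have values more than $2\alpha$ apart. The event that the output is within $\alpha$ of $F(p)$ has probability at least $2/3$ under one prior and at most $1/3$ under the other. This contradicts confusability. ∎

Testing is the case $F\in\{0,1\}$, $\alpha=0$. For estimation, let $F$ be any symmetric function on $\Delta_k$, with $\ell_1$ modulus of continuity $\omega_F$. Let $\alpha_n(F)$ be the best worst-case accuracy attainable with probability $2/3$ by an $n$-user protocol designed for $F$. Then, with probability at least $0.99$,
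$$|F(\hat p)-F(p)|\le2\alpha_n(F)+2\omega_F(\delta_r)\qquad\text{simultaneously for all symmetric }F .$$
The function $F$ need not be additive. For $\varepsilon\le1$ we have $\delta_2\asymp k^\eta(n\varepsilon^2)^{-1/4}$, so the theorem has content whenever $n\varepsilon^2$ is at least a fixed positive power of $k$.

The same tools give exact rates. Let $R$ be the minimax mean squared error, over all $n$-user protocols, for the entropy $H(p)=-\sum_i p_i\log p_i$.

**Theorem 3 (entropy).** Let $k\ge2$, $n\ge1$, $\varepsilon>0$ and $N=n\Psi$. Then $\min\{1,R\}\asymp\min\{1,\Gamma\}$, where
$$\Gamma=\frac{k^2}{n^2\log^2k}+\frac{\log^2k}{n}+\frac{k^2}{N\log^3k}+\frac{\log^2(2+N)}{N}.$$
Two rounds attain this rate. One round does so if $\log^2(2+N)\le k/\log^3k$.

**Theorem 4.** Fix a sufficiently small $\alpha>0$, and let $k\ge k_0(\alpha)$ and $\varepsilon>0$. Consider estimating any one of the following within $\alpha$, with probability $2/3$:

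- the distribution $p$, in the distance $d$;
- the total variation distance from $p$ to the uniform distribution;
- the support size divided by $k$, when all nonzero masses are at least $1/k$.

The optimal number of users is
$$\Theta_\alpha\Big(\frac{k}{\log k}+\frac{k^2}{\Psi\log^3k}\Big),$$
and one round attains it.

For these tasks, and for entropy at fixed accuracy, privacy therefore costs only a constant factor exactly when $e^\varepsilon\gtrsim k/\log^2k$.

Section 7 shows that the term $\sigma\sqrt k$ in $\delta_1$ is necessary. I do not claim that $\delta_2$ is optimal.

## 2. Contraction for complex inputs

A user's messages depend only on her sample, her private coins and the public history. The transcript density given the samples $x_1,\dots,x_n$ therefore has the standard product form (see, e.g., [11])
$$\prod_{u=1}^nL_u(z,x_u),\qquad 0<L_u(z,x)\le e^\varepsilon L_u(z,x'),$$
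with respect to some measure on transcripts $z$. This is the only property of protocols that our lower bounds use.

For $q\in\mathbb C^k$ define $f_q(z)=\prod_u\sum_xq_xL_u(z,x)$. For $q\in\Delta_k$ this is the transcript density. Expanding the product shows that, for every $q$,
$$\int f_q=\Big(\sum_xq_x\Big)^n. \tag{1}$$

**Theorem 5.** Let $p\in\Delta_k$, and let $v\in\mathbb R^k$ satisfy $\sum_x v_x=0$. Put
$$I=\min\Big\{\Psi\|v\|_1^2,\ \sum_xv_x^2/p_x\Big\},$$
with $0/0=0$. For every protocol and every $\zeta\in\mathbb C$,
$$\int\frac{|f_{p+\zeta v}|^2}{f_p}\le\big(1+|\zeta|^2I\big)^n .$$

The case $n=1$, $\zeta=1$ contains the inequality of [1] quoted above. A version for real inputs and sequential protocols appears in [3].

*Proof.* Put $r_u(x)=L_u(z,x)/\sum_yp_yL_u(z,y)$. Then $\langle p,r_u\rangle=1$ and $r_u(x)\in[e^{-\varepsilon},e^\varepsilon]$. On this interval $r+1/r-2\le\Psi$, which says $(r-1)^2\le\Psi r$. Cauchy–Schwarz gives both
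$$\langle v,r_u\rangle^2=\langle v,r_u-\mathbf 1\rangle^2\le\Psi\|v\|_1\langle|v|,r_u\rangle
\quad\text{and}\quad
\langle v,r_u\rangle^2\le\langle v^2/p,r_u\rangle .$$
So there is a vector $g$, independent of $u$ and $z$, with $\sum_x g_x=I$ and $\langle v,r_u\rangle^2\le\langle g,r_u\rangle$. With $q=p+2\operatorname{Re}(\zeta)v+|\zeta|^2g$, we get
$$0\le|1+\zeta\langle v,r_u\rangle|^2\le\langle q,r_u\rangle .$$
Take the product over $u$ and multiply by $f_p$. This gives $|f_{p+\zeta v}|^2/f_p\le f_q$ pointwise. Now apply (1). ∎

Complex inputs let us use Cauchy's estimates. Write $\bar\theta=\theta/\|\theta\|_1$, with an arbitrary value in $\Delta_k$ if $\theta=0$.

**Lemma 6 (moment matching under full interaction).** Fix $p^0\in\Delta_k$ and $t\in(0,1]$, and put $P(\theta)=(1-t)p^0+t\bar\theta$. Let $\theta,\theta'$ be random vectors, each with independent coordinates. Assume that:

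- $\theta_i$ and $\theta_i'$ lie in $[b_i-h_i,b_i]\subset[0,\infty)$ and have the same first $D\ge1$ moments;
- $h:=\max_i h_i\le1/16$ and $\sum_i\mathbb E\theta_i\ge3/4$;
- $nh_i^2\min\{t^2\Psi,\,t/b_i\}\le D/1000$ whenever $h_i>0$.

Then, for every $n$-user protocol, the transcript laws under the priors $P(\theta)$ and $P(\theta')$ are within total variation $k2^{-D}+ke^{-1/(24h)}$.

*Proof.* Fix a set $\mathcal A$ of transcripts. As in Lindeberg's method, replace the coordinates of $\theta$ by those of an independent copy of $\theta'$, one at a time. Consider step $i$, with $h_i>0$, and condition on all other coordinates. Let $\theta^*$ have those coordinates and $\theta^*_i=b_i$. Put $S=\|\theta^*\|_1$.

We first bound $\Pr(S<1/2)$. Independent variables $\xi_j\ge0$ satisfy
$$\Pr\Big(\sum_j(\xi_j-\mathbb E\xi_j)\le-a\Big)\le\exp\Big(-\frac{a^2}{2\sum_j\mathbb E\xi_j^2}\Big),$$
by Chernoff's method and $e^{-x}\le1-x+x^2/2$. Apply this to the hybrid's coordinates minus their left endpoints. With $M=\sum_j\mathbb E\theta_j\ge 3/4$ we have $\sum_j\mathbb E\xi_j^2\le hM$. Since $S$ is at least the sum of the hybrid's coordinates,
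$$\Pr(S<1/2)\le e^{-(M-1/2)^2/(2hM)}\le e^{-1/(24h)} .$$

Now suppose $S\ge1/2$. Put $p=P(\theta^*)$ and $v=t(e_i-\bar\theta^*)$, where $e_i$ is the $i$th basis vector. For $y\in[-h_i,0]$,
$$P(\theta^*+ye_i)=p+\zeta(y)v,\qquad\zeta(y)=\frac y{S+y}.$$
Since $p\ge t\bar\theta^*$, we have $I\le\min\{4t^2\Psi,\,tS/b_i\}$. On the complex disc $|y|\le4h_i$ we have $|\zeta(y)|\le8h_i/S$, and hence $n|\zeta(y)|^2I\le1.024D$.

The function $G(y)=\int_{\mathcal A}f_{p+\zeta(y)v}$ is holomorphic on this disc. By Theorem 5 and Cauchy–Schwarz, $|G|\le e^{0.512D}\le2^D$ there. By Cauchy's estimates, its Taylor polynomial of degree $D$ approximates it on $[-h_i,0]$ within
$$2^D\sum_{j>D}4^{-j}=2^{-D}/3 .$$
This polynomial has the same expectation at $\theta_i-b_i$ and at $\theta'_i-b_i$. So step $i$ changes $\Pr(\mathcal A)$ by at most $2^{-D}+e^{-1/(24h)}$. Sum over $i$. ∎

## 3. Unary encoding

We use the asymmetric form of RAPPOR from [17]. A user holding $x$ sends $k$ independent bits. Bit $x$ has mean $1/2$, and every other bit has mean $a=1/(e^\varepsilon+1)$. The largest likelihood ratio is $(1-a)/a=e^\varepsilon$, so the mechanism is $\varepsilon$-LDP.

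For user $u$, let $Y_{ui}=(\text{bit }i-a)/(\frac12-a)$. Direct calculation gives
$$\mathbb EY_{ui}=p_i,\qquad \operatorname{Var}Y_{ui}=4\beta+2p_i-p_i^2,\qquad\operatorname{Cov}(Y_{ui},Y_{ul})=-p_ip_l\quad(i\ne l).$$
The variance lies between $p_i$ and $4(p_i+\beta)$. The two values of $Y_{ui}$ differ by $2\sqrt{1+4\beta}\le2+4\sqrt\beta$.

Consider a group of $m$ users. Call $(Y_{1i},\dots,Y_{mi})$ *column $i$*. Let $\bar Y_i$ be its mean, and let $\tilde p_i$ be $\bar Y_i$ clipped to $[0,1]$.

**Lemma 7.**

(a) For every $s>0$, with probability at least $1-2e^{-s}$,
$$|\tilde p_i-p_i|\le|\bar Y_i-p_i|\le6\big(\sqrt{s(p_i+\beta)/m}+s/m\big).$$

(b) If each $V_i$ is a function of column $i$, then $\operatorname{Var}\sum_iV_i\le2\sum_i\operatorname{Var}V_i$.

(c) For each real polynomial $Q$ of degree at most $D\le m$, there is a function $\hat Q_i$ of column $i$ with $\mathbb E\hat Q_i=Q(p_i)$ and
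$$\mathbb E\hat Q_i^2\le\max\big\{|Q(y)|^2:\ y\in\mathbb C,\ |y-p_i|\le2\sqrt{D(p_i+\beta)/m}\big\}.$$

(d) For any public $G\in\mathbb R^k$, one round with $m$ users gives an unbiased estimate of $\langle p,G\rangle$ with variance $O\big((\langle p,G^2\rangle+\beta\|G\|_\infty^2)/m\big)$.

*Proof.* (a) Bernstein's inequality gives the deviation bound
$$\sqrt{8s(p_i+\beta)/m}+\tfrac23(2+4\sqrt\beta)s/m,$$
which suffices for $s\le m$. For $s>m$, use $|\bar Y_i-p_i|\le2+4\sqrt\beta$.

(b) For $i\neq l$, the correlation $\varrho$ of $Y_{ui}$ and $Y_{ul}$ satisfies $|\varrho|\le\sqrt{p_ip_l}$. These variables are two-valued. So the products of their standardized versions over subsets $U\subseteq[m]$ form an orthonormal basis for functions of a column. In these bases,
$$\operatorname{Cov}(V_i,V_l)=\sum_{U\ne\emptyset}\varrho^{|U|}\hat V_i(U)\hat V_l(U)\le\sqrt{p_ip_l\operatorname{Var}V_i\operatorname{Var}V_l}.$$
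Sum over $i\ne l$, and use $(\sum_i\sqrt{p_i\operatorname{Var}V_i})^2\le\sum_i\operatorname{Var}V_i$.

(c) There is a unique symmetric multiaffine polynomial in $m$ variables whose restriction to the diagonal is $Q$. Let $\hat Q_i$ be its value at column $i$. Let $c_j$ be the Taylor coefficients of $Q$ at $p_i$, and let $\mathsf E_j$ be the elementary symmetric polynomials. By uniqueness,
$$\hat Q_i=\sum_{j\le D}c_j\binom mj^{-1}\mathsf E_j(Y_{1i}-p_i,\dots,Y_{mi}-p_i).$$
The terms are orthogonal, and $\binom mj\ge(m/D)^j$. Hence $\mathbb E\hat Q_i=c_0$ and $\mathbb E\hat Q_i^2\le\sum_jc_j^2\,(4D(p_i+\beta)/m)^j$. By Parseval's identity, this sum is the average of $|Q|^2$ over the boundary of the stated disc.

(d) A user holding $x$ with $G_x\ne0$ rounds $G_x$ without bias to
$$V\in\{0,\ \operatorname{sign}(G_x)2^{\lceil\log_2|G_x|\rceil}\}.$$
If $G_x=0$ she sets $V=0$. Then $\mathbb EV^2\le2\langle p,G^2\rangle$. She reports $V$ by unary encoding over its possible values $w$, and the estimate is $\sum_ww\bar Y_w$. By (b), its variance is at most $8(\mathbb EV^2+\beta\sum_ww^2)/m$. Finally, $\sum_ww^2=O(\|G\|_\infty^2)$ by summing a geometric series. ∎

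We also use Bernstein's growth bound. If $\deg Q\le D$ and $|Q|\le1$ on $[-1,1]$, then $|Q(z)|\le e^{Du}$, where $u\ge0$ and $\cosh u=(|z-1|+|z+1|)/2$. Since $1+u^2/2\le\cosh u\le1+\operatorname{dist}(z,[-1,1])$, this gives
$$|Q(z)|\le\exp\Big(D\sqrt{2\operatorname{dist}(z,[-1,1])}\Big). \tag{2}$$

## 4. Proof of Theorem 1

The estimator adapts local moment matching [15]: it groups symbols by approximate mass and estimates $O(\log k)$ moments in each group. We then show that, up to the slack, no $n$-user protocol can learn more than these moments.

Write $\delta_r=k^\eta\xi_r$, and set
$$\tau=k^{\eta/2}\xi_r,\qquad K=k^{\eta/4},\qquad D=\lceil3\log_2k\rceil .$$
The notation $\tilde O$ hides absolute constants and fixed powers of $\log k$. Throughout, $k$ is large in terms of $\eta$.

If $\delta_r\ge2$, all the balls equal $\Delta_k$, and $\mathcal C=\Delta_k$ works. So assume $\delta_r<2$. Then $\tau\le2k^{-\eta/2}$ and $n\ge D$.

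### 4.1 The protocol

Use three groups of $m=An$ users, where $A=A(\eta)$ is a large integer. Groups 1 and 2 run unary encoding in the first round. Group 3 is used only if $r=2$.

Put $\gamma=\frac1{300}\sqrt{D/n}$ and $x_\ell=(\sqrt\beta+\ell\gamma)^2-\beta$ for $\ell\ge0$. For $\ell\ge1$, let $J_\ell=[x_{\ell-1},x_{\ell+2}]$. Its length $h_\ell$ satisfies
$$3\gamma\sqrt{x_{\ell+2}+\beta}\le h_\ell\le6\gamma\sqrt{x_{\ell+2}+\beta}. \tag{3}$$
Note that $J_1=[0,h_1]$, with $h_1=6\gamma\sqrt\beta+9\gamma^2=\tilde O(\sigma)$.

Compute $\tilde p$ from group 1. Give symbol $i$ the label $\ell(i)=\ell$ if $\tilde p_i\in[x_\ell,x_{\ell+1})$ with $\ell\ge2$, and the label $1$ otherwise. Let $S_\ell$ be the set of symbols with label $\ell$, and let $k_\ell=|S_\ell|$. Sums over $\ell$ run over nonempty classes.

Let $\mathcal J=\prod_iJ_{\ell(i)}$. Let $T_{\ell j}$ be the Chebyshev polynomial of degree $j$, transferred affinely to $J_\ell$. Define
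$$M_{\ell j}(q)=\sum_{i\in S_\ell}T_{\ell j}(q_i),\qquad 1\le j\le D .$$
Estimate $M_{\ell j}(p)$ by $\hat M_{\ell j}=\sum_{i\in S_\ell}(\hat T_{\ell j})_i$, applying Lemma 7(c) to group 2.

If $r=2$, replace the estimates for $\ell=1$ as follows. Define the polynomial
$$Q_j(x)=h_1\,\frac{T_{1j}(x)-T_{1j}(0)}x .$$
For $i\in S_1$, let $G_{j,i}$ be the group 2 estimate $(\hat Q_j)_i$, clipped to $[-\sigma^{-1/2},\sigma^{-1/2}]$. For other $i$, put $G_{j,i}=0$. In the second round, $\lfloor m/D\rfloor$ fresh users from group 3 produce an estimate $V_j$ of $\langle p,G_j\rangle$ by Lemma 7(d). Set $\hat M_{1j}=k_1T_{1j}(0)+V_j/h_1$.

Finally, define
$$\mathcal E(q)=\big|1-\|q\|_1\big|+\sum_\ell h_\ell\sum_{j=1}^D|\hat M_{\ell j}-M_{\ell j}(q)|,
\qquad
\mathcal C=\{\bar q:\ q\in\mathcal J,\ \mathcal E(q)\le\tau\}.$$

### 4.2 A bound on the widths

Suppose some $q\in\mathcal J$ has $\|q\|_1\le2$. We claim that
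$$W:=\sqrt{h_1}+\sum_{\ell\ge2}h_\ell\sqrt{k_\ell}=\tilde O(\xi_2). \tag{4}$$
For $\ell\ge2$ we have
$$x_{\ell-1}\ge\ell\gamma\sqrt\beta+\ell^2\gamma^2/4,\qquad h_\ell\le6\gamma\sqrt\beta+12\ell\gamma^2. \tag{5}$$
Summing over $\ell\ge2$ gives $\sum\ell k_\ell\le2/(\gamma\sqrt\beta)$ and $\sum\ell^2k_\ell\le8/\gamma^2$. The number $L\le k$ of nonempty classes with $\ell\ge2$ therefore satisfies $L^3/3\le8/\gamma^2$. By Cauchy–Schwarz,
$$\sum\sqrt{k_\ell}\le\Big(\frac{2(1+\log k)}{\gamma\sqrt\beta}\Big)^{1/2},\qquad
\sum\ell\sqrt{k_\ell}\le\sqrt{8L/\gamma^2}=O(\gamma^{-4/3}).$$
Thus $W=\tilde O\big(\sqrt\sigma+(\gamma\sqrt\beta)^{1/2}+\gamma^{2/3}\big)$, which proves (4). In particular, $\sum_\ell h_\ell\le W\le\tau$.

### 4.3 Proof of part 1

**The labels are correct.** Let $\psi(x)=\sqrt{x+\beta}$. Apply Lemma 7(a) with $s=D$ and $A$ large. With probability at least $1-2ke^{-D}$, every $i$ satisfies $|\tilde p_i-p_i|\le\max\{\gamma\psi(p_i),\gamma^2\}$. Then
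$$|\psi(\tilde p_i)-\psi(p_i)|\le\min\Big\{\frac{|\tilde p_i-p_i|}{\psi(p_i)},\ \sqrt{|\tilde p_i-p_i|}\Big\}\le\gamma ,$$
so $p\in\mathcal J$. Condition on such an outcome of group 1. Then (4) holds.

**The moments are accurate.** Let $i\in S_\ell$. By (3), the radius in Lemma 7(c) is at most $400/\sqrt A$ times the half-length of $J_\ell$. By (2), if $\deg Q\le D$ and $A$ is large in terms of $\eta$,
$$\mathbb E\hat Q_i^2\le\exp\Big(2D\sqrt{800/\sqrt A}\Big)\max_{J_\ell}Q^2\le K\max_{J_\ell}Q^2. \tag{6}$$
By Lemma 7(b), the first-round estimates satisfy $\mathbb E|\hat M_{\ell j}-M_{\ell j}(p)|\le\sqrt{2Kk_\ell}$. For $r=1$ this gives
$$\mathbb E\,\mathcal E(p)\le D\sqrt{2K}\,(W+h_1\sqrt k)=\tilde O(K\xi_1).$$

For $r=2$ we must treat class 1, where
$$h_1\big(\hat M_{1j}-M_{1j}(p)\big)=V_j-\sum_{i\in S_1}p_iQ_j(p_i).$$
The Chebyshev polynomial of degree $j$ has derivative at most $j^2$ in absolute value on $[-1,1]$. So $|Q_j|\le2D^2$ on $J_1$, and (6) gives $\mathbb E(\hat Q_j)_i^2\le4D^4K$. There are three sources of error.

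- The sum $\sum_{i\in S_1}p_i(\hat Q_j)_i$ is unbiased. Its variance is at most $8D^4K\sum_{i\in S_1}p_i^2\le8D^4Kh_1$.
- Clipping changes a number $x$ by at most $x^2\sqrt\sigma$. It therefore changes this sum by at most $4D^4K\sqrt\sigma$ in expected absolute value.
- The second round has mean squared error $O\big(D(D^4K+\beta/\sigma)/m\big)=\tilde O(K\sigma)$, because $1/m\le\sigma$ and $\beta/m\le\sigma^2$.

So class 1 contributes $\tilde O(K\sqrt\sigma)$ to $\mathbb E\,\mathcal E(p)$.

For both values of $r$, we conclude that $\mathbb E\,\mathcal E(p)=\tilde O(K\xi_r)=o(\tau)$. By Markov's inequality, with overall probability at least $0.99$ we have $p\in\mathcal J$ and $\mathcal E(p)\le\tau/2$. On this event, $p\in\mathcal C$.

**Computing $\hat p$.** For each nonempty class, place $k+1$ equally spaced points spanning $J_\ell$. Minimize $\mathcal E$ over nonnegative real multiplicities on these points, with total $k_\ell$ in class $\ell$. This is a linear program. Moving each $p_i$ to the grid shows that its value is at most $\mathcal E(p)+O(D^3\sum_\ell h_\ell)$.

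In each class, round the cumulative multiplicities down to integers. This gives a vector $q\in\mathcal J$. By summation by parts, the rounding changes $M_{\ell j}$ by at most $2D$, which bounds the total variation of $T_{\ell j}$. It changes the mass of the class by at most $h_\ell$. Hence, on the event above, $\mathcal E(q)\le\tau/2+O(D^3W)\le\tau$. Output $\hat p=\bar q$.

### 4.4 Proof of part 2

Let $q,q'\in\mathcal J$ satisfy $\mathcal E(q),\mathcal E(q')\le\tau$. Then (4) holds. We first correct their approximately equal moments to exactly equal ones.

Let $\mu_\ell$ and $\mu'_\ell$ be the empirical distributions of $(q_i)_{i\in S_\ell}$ and $(q'_i)_{i\in S_\ell}$. Put
$$a_{\ell j}=\int T_{\ell j}\,d(\mu_\ell-\mu_\ell'),\qquad u_\ell=2\sum_{j=1}^D|a_{\ell j}| .$$
By the triangle inequality, $\sum_\ell h_\ell k_\ell u_\ell\le4\tau$. Let $\omega_\ell$ be the arcsine law on $J_\ell$, and define
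$$\nu_\ell=\frac{\mu_\ell+u_\ell\omega_\ell}{1+u_\ell},\qquad
\nu'_\ell=\frac{\mu'_\ell+\big(u_\ell+2\sum_ja_{\ell j}T_{\ell j}\big)\omega_\ell}{1+u_\ell}.$$
Under $\omega_\ell$, the $T_{\ell j}$ are orthogonal, with mean $0$ and second moment $1/2$. They are also bounded by $1$. So $\nu_\ell$ and $\nu'_\ell$ are probability measures on $J_\ell$ with the same first $D$ moments. They are within total variation $u_\ell$ of $\mu_\ell$ and $\mu_\ell'$ respectively.

Draw $\theta_i\sim\nu_{\ell(i)}$ and $\theta_i'\sim\nu'_{\ell(i)}$ independently.

**The priors are indistinguishable.** We have $|\sum_i\mathbb E\theta_i-1|\le5\tau$, and all the widths are at most $\tau$. By (3),
$$nh_\ell^2\min\{\Psi,1/x_{\ell+2}\}\le\frac{2nh_\ell^2}{x_{\ell+2}+\beta}\le72n\gamma^2\le\frac D{1000}.$$
So Lemma 6 applies with $t=1$. For every $n$-user protocol, the priors $\bar\theta$ and $\bar\theta'$ give transcript laws within $k2^{-D}+ke^{-1/(24\tau)}=o(1)$.

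**The priors stay near $\bar q$ and $\bar q'$.** The optimal cost of matching $\theta$ to $q$ within $S_\ell$ is
$$\int_{J_\ell}\big|\#\{i\in S_\ell:\theta_i>x\}-\#\{i\in S_\ell:q_i>x\}\big|\,dx .$$
The first count is binomial, so the expected cost is at most
$$h_\ell k_\ell u_\ell+\int_{J_\ell}\sqrt{k_\ell\,\nu_\ell((x,\infty))}\,dx .$$
For $\ell\ge2$ the integral is at most $h_\ell\sqrt{k_\ell}$. For $\ell=1$, Cauchy–Schwarz bounds it by $(h_1\sum_{i\in S_1}\mathbb E\theta_i)^{1/2}\le\sqrt{2h_1}$. Hence $\mathbb E\,d(\theta,q)\le4\tau+2W\le6\tau$.

Normalization satisfies $d(\bar\theta,\bar q)\le2d(\theta,q)/\|q\|_1\le4d(\theta,q)$. Therefore
$$\Pr\big(\bar\theta\notin B(\bar q,\delta_r)\big)\le24k^{-\eta/2},$$
and the same holds for $\bar\theta'$ and $\bar q'$.

Condition each prior on its ball. This changes each transcript law by $o(1)$, so for large $k$ the two laws are within $1/10$. Thus $\bar q$ and $\bar q'$ are $(n,\delta_r)$-confusable. ∎

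## 5. Explicit priors and the proof of Theorem 4

**Lemma 8.** There is a constant $\kappa>0$ such that, for every $D\ge2$, there are random variables $U^+,U^-\in\{0\}\cup[1,D^2]$ with the following properties. Their first $D$ moments agree, their common mean $\bar u$ lies in $[\kappa,1/2]$, and
$$\Pr(U^+=0)-\Pr(U^-=0)=\kappa,\qquad \mathbb E[U^+\log U^+]-\mathbb E[U^-\log U^-]\ge2\kappa/5 .$$

*Proof.* Let $\mathcal N=\{2,3\}\cup\{1,4,9,\dots,D^2\}$. Define a signed measure $\lambda$ on $\{0\}\cup\mathcal N$ by the partial fraction expansion
$$\int\frac{d\lambda(x)}{x+s}=\frac1s\prod_{a\in\mathcal N}\frac a{a+s}.$$
The right side is $O(s^{-D-3})$ as $s\to\infty$, so $\lambda$ annihilates polynomials of degree at most $D+1$. Its weights are $\lambda(0)=1$ and
$$\lambda(a)=-\prod_{a'\in\mathcal N\setminus\{a\}}\frac{a'}{a'-a}.$$
In particular, $\lambda(1)\le-1$. The weights at $2$ and $3$ are bounded uniformly in $D$, because the corresponding infinite products converge. At the squares,
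$$|\lambda(j^2)|=\frac6{|(j^2-2)(j^2-3)|}\cdot\frac{2(D!)^2}{(D-j)!\,(D+j)!}=O(j^{-4}).$$
So $\int(1+x)\,d|\lambda|\le C_0$ for an absolute constant $C_0$. Put $\kappa=1/(2C_0)$. Let $U^\pm$ have law $\kappa\lambda_\pm$, with the remaining mass placed at $0$. The two laws differ by $\kappa\lambda$, and all claims but the last follow.

For the last claim, use $x\log x=\int_0^\infty\big(\frac x{1+s}-1+\frac s{x+s}\big)ds$. It gives
$$\int x\log x\,d\lambda=\int_0^\infty\prod_{a\in\mathcal N}\frac a{a+s}\,ds\ge\int_0^\infty e^{-s(\pi^2/6+5/6)}\,ds>\frac25 .\qquad∎$$

Let $k$ be large and $D=\lceil3\log_2k\rceil$. For $i<k$, let $\theta_i^\pm=U_i^\pm/((k-1)\bar u)$, where the $U_i^\pm$ are independent copies of $U^\pm$. Put $\theta^\pm_k=0$, and define
$$P^\pm=(1-t)e_k+t\bar\theta^\pm,\qquad
t=\min\Big\{1,\ c\Big(\frac k{n\log k}+\frac k{\sqrt{n\Psi}\,\log^{3/2}k}\Big)\Big\}. \tag{7}$$
In Lemma 6 we may take $b_i=h_i=h\asymp D^2/k$ for $i<k$. Its last condition becomes $n\min\{t^2h^2\Psi,th\}\le D/1000$, which holds for a small constant $c$. So, for every protocol, $P^+$ and $P^-$ give transcript laws within $o(1)$ as $k\to\infty$, uniformly in $n$ and $\varepsilon$.

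Also, $U_i^\pm\le D^2$. By Chebyshev's inequality, the empirical averages of $U_i^\pm$, $U_i^\pm\log U_i^\pm$ and $\mathbf 1\{U_i^\pm>0\}$ are within $o(1)$ of their means, with probability $1-o(1)$.

**Proof of Theorem 4.** Let $F(p)=\sum_i\min\{p_i,1/k\}$. This function is $1$-Lipschitz for $d$. It equals one minus the total variation distance to uniformity. When all nonzero masses are at least $1/k$, it also equals the support size divided by $k$. It therefore suffices to prove the lower bound for $F$ on such distributions, and the upper bound for $d$.

Write $n^*=k/\log k+k^2/(\Psi\log^3k)$.

*Lower bound.* If $n\le c'n^*$ for a small constant $c'$, then $t=1$ in (7). With probability $1-o(1)$ we have $\sum_iU^\pm_i\le k$, so all nonzero masses are at least $1/k$. The values $F(P^\pm)$ concentrate at two points that are $\kappa$ apart. Hence no protocol achieves accuracy $\kappa/3$ with probability $2/3$.

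*Upper bound.* Run the one-round protocol with $\eta=1/4$ and $n\ge n^*$. Then $\xi_1=\tilde O(k^{-1/3})$, so $\delta_1$ and $\tau$ are $o(1)$. Let $q,q'\in\mathcal J$ satisfy $\mathcal E(q),\mathcal E(q')\le\tau$.

By Kantorovich duality, their matching cost within $S_\ell$ equals $\sum_{i\in S_\ell}(g(q_i)-g(q_i'))$ for some $1$-Lipschitz function $g$ on $J_\ell=[a,b]$ with $g(a)=0$. Timan's theorem [18] gives a polynomial $Q$ of degree at most $D$ such that, on $[a,b]$,
$$|g(x)-Q(x)|\lesssim\frac{\sqrt{(x-a)(b-x)}}D+\frac{b-a}{D^2}.$$
The Chebyshev coefficients of $Q$ are $O(h_\ell)$. So these polynomials contribute $O(\tau)$ in total over all classes.

For $\ell\ge2$, (5) gives $h_\ell^2\lesssim h_1x_{\ell-1}$. In every class, the approximation error at $x$ is therefore $O(\sqrt{h_1x}/D+h_1/D^2)$. Summing with Cauchy–Schwarz gives
$$d(\bar q,\bar q')\lesssim\tau+\sqrt{kh_1/D^2}+kh_1/D^2 .$$
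Here $kh_1/D^2\lesssim\sqrt{n^*/n}$. So $n=C_\alpha n^*$ gives $d(\hat p,p)\le\alpha$ with probability at least $0.99$. ∎

## 6. Proof of Theorem 3

### 6.1 Lower bound

Let $p^{(a)}=(1-a,\frac a{k-1},\dots,\frac a{k-1})$. For each of the following two pairs, Theorem 5 bounds the χ² divergence between the transcript laws by $e^{1/4}-1$.

- Take $a=\frac13$ and $a=\frac13+\frac1{12\sqrt n}$. The entropies differ by $\Omega(\log k/\sqrt n)$.
- Take $a=0$ and $a=s:=\min\{\frac13,\frac1{4\sqrt N}\}$. The entropies differ by at least $s\log(1/s)\gtrsim\min\{1,\log(2+N)/\sqrt N\}$.

Le Cam's method gives the second and fourth terms of $\Gamma$, truncated at $1$. For bounded $k$, these dominate the other two terms.

For large $k$, use the priors (7). With $H_2$ the binary entropy,
$$H(P^\pm)=H_2(t)+t\Big(\log\sum_iU_i^\pm-\frac{\sum_iU_i^\pm\log U_i^\pm}{\sum_iU_i^\pm}\Big).$$
By Lemma 8, these values concentrate within $o(t)$ of two points that are at least $4\kappa t/5$ apart. The transcript laws are within $o(1)$, so $R\gtrsim t^2$. This gives the first and third terms, truncated at $1$.

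### 6.2 Upper bound

We combine polynomial approximation [5, 6] with a second round of the kind used in [19]. We may assume that $\Gamma$ is below a small constant. Use three groups of $m=\lfloor n/3\rfloor$ users, and in this section set
$$D=\lceil\log k\rceil,\qquad\Lambda=2^{14}D,\qquad w=\sqrt{\Lambda\beta/m}+\Lambda/m .$$
Since $\Gamma$ is small, $D\le m$ and $w\le1$.

Groups 1 and 2 run unary encoding. Using group 1, define
$$c_i=\max\{\tilde p_i,w\},\qquad\rho_i=\sqrt{c_iw},\qquad s_i=\sqrt{w/c_i},\qquad Z_i=\frac{p_i-c_i}{\rho_i}.$$
Let $\phi(y)=(1+y)\log(1+y)-y$ and $g_s(z)=s^{-2}\phi(sz)$. Then $0\le g_s(z)\le z^2$ for $z\ge-1/s$, and we have the exact identity
$$H(p)=\sum_ip_i\log\frac1{c_i}-w\sum_ig_{s_i}(Z_i)+\sum_ic_i-1. \tag{8}$$
Only the first two sums are unknown.

**Tails of $Z_i$.** Since $\Lambda/m\le w\le\rho_i$ and $\Lambda\beta/m\le w^2$,
$$\Lambda(p_i+\beta)/m\le(2+|Z_i|)\rho_i^2. \tag{9}$$
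Suppose $|Z_i|>t\ge1$. If $p_i<c_i$, then $c_i>w$ and so $c_i=\tilde p_i$. If $p_i>c_i$, then $\tilde p_i\le c_i<p_i$. In both cases $|\tilde p_i-p_i|\ge|Z_i|\rho_i$.

By (9), the deviation bound of Lemma 7(a) with $s=t\Lambda/324$ is at most $\frac{\sqrt3+1}3|Z_i|\rho_i$, so that bound is violated. Therefore
$$\Pr(|Z_i|>t)\le2e^{-50Dt}\qquad(t\ge1).$$
Summing over integer values of $t$ gives
$$\mathbb E\big[e^{4D|Z_i|}\mathbf 1\{|Z_i|>1\}\big]\lesssim e^{-D}. \tag{10}$$

**The nonlinear sum.** For every $s\in(0,1]$ there is a polynomial $Q_s$ of degree at most $D$ with $|Q_s-g_s|\lesssim D^{-2}$ on $[-1,1]$.

- For $s\ge1/2$, this follows by rescaling the classical fact that $x\log x$ can be approximated on $[0,1]$ within $O(D^{-2})$ in degree $D$ [5, 18].
- For $s<1/2$, truncate the series $\phi(y)=\sum_{j\ge2}(-y)^j/(j(j-1))$.

Apply Lemma 7(c) to group 2 and the polynomial $x\mapsto Q_{s_i}((x-c_i)/\rho_i)$. Use the result as an estimate of $g_{s_i}(Z_i)$, and condition on group 1. By (9), in the variable $z$ the disc of Lemma 7(c) has centre $Z_i$ and radius at most $\frac1{32}\max\{1,|Z_i|\}^{1/2}$. So (2) gives the following bounds.

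- If $|Z_i|\le1$, the bias is $O(D^{-2})$ and the variance is $O(e^{D/2})$.
- If $|Z_i|>1$, the squared bias and the variance are both $O(e^{4D|Z_i|})$.

By Lemma 7(b) and (10), the second sum in (8), including its factor $w$, is estimated with mean squared error
$$O\Big(w^2\Big(\frac{k^2}{D^4}+k^2e^{-D}+ke^{D/2}\Big)\Big)
=O\Big(\frac{w^2k^2}{D^4}\Big)
=O\Big(\frac{k^2}{N\log^3k}+\frac{k^2}{n^2\log^2k}\Big).$$

**The linear sum.** Put $G_i=\log(1/c_i)$. Then $0\le G_i\le\log(1/w)\lesssim\log(2+N)$. Since $p_i/c_i\le1+|Z_i|$, we also have $G_i\le\log(1/p_i)+|Z_i|$. Hence
$$\mathbb E\langle p,G^2\rangle\lesssim1+\sum_ip_i\log^2p_i\lesssim\log^2k .$$
The last step follows by splitting the sum at $p_i=k^{-2}$.

In the second round, group 3 estimates $\langle p,G\rangle$ by Lemma 7(d). The mean squared error is
$$O\Big(\frac{\log^2k}{n}+\frac{\log^2(2+N)}{N}\Big).$$
Together with (8), this proves $R\lesssim\Gamma$.

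For a one-round protocol, let group 3 run unary encoding too, and use $\sum_iG_i\bar Y_i$. By Lemma 7(b), the last term becomes $k\log^2(2+N)/N$. Under the condition in Theorem 3, this is at most the third term of $\Gamma$. ∎

## 7. The one-round slack is necessary

Fix $\varepsilon=1/2$ and $n=\lceil k^{3/2}/\log k\rceil$. Then the term $\sigma\sqrt k$ dominates, and $\delta_1=k^{-1/4+\eta+o(1)}$.

**Proposition 9.** For these parameters and large $k$, no one-round private-coin protocol with $O(n)$ users satisfies the conclusions of Theorem 1 with slack $\delta=k^{-1/4}/\log^2k$.

*Proof.* We give a robust two-round uniformity test with $n$ users, following the idea of [13]. Let $u$ be the uniform distribution and $v=p-u$.

Half of the users run unary encoding. By Lemma 7(a), there is $\lambda\asymp\sqrt{(\log k)/n}$ such that $\max_i|\bar Y_i-p_i|\le\lambda/4$ with probability $1-o(1)$. Let $G_i$ be $(\bar Y_i-1/k)/\lambda$, clipped to $[-1,1]$. By Lemma 7(d), the other half estimate $\langle G,v\rangle$ within $O(n^{-1/2})$, with probability $0.99$.

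If $\|v\|_1\le\delta$, then $\langle G,v\rangle\le\delta$.

Now suppose $\|v\|_1\ge1/2$. Each coordinate with $|v_i|>\lambda/2$ contributes at least $|v_i|/4$ to $\langle G,v\rangle$. Let $v'$ be the restriction of $v$ to the other coordinates, on which no clipping occurs. By Lemma 7(b) and Chebyshev's inequality, with probability at least $0.99-o(1)$ these contribute at least
$$\frac{\|v'\|_2^2-O(\|v'\|_2/\sqrt n)}\lambda\ge\frac{\|v'\|_2^2/2-O(1/n)}\lambda .$$
One of the two sets of coordinates carries $\ell_1$ mass at least $1/4$. Hence $\langle G,v\rangle\gtrsim1/(k\lambda)\asymp k^{-1/4}/\log k$, which is much larger than $\delta+n^{-1/2}$.

So $n$ users distinguish the $\delta$-neighbourhoods of $\{u\}$ and $\{p:\|p-u\|_1\ge1\}$. By the argument of Corollary 2, a protocol as in the statement would test $p=u$ against $\|p-u\|_1\ge1$ with $o(k^{3/2})$ users. But every one-round private-coin protocol for this test needs $\Omega(k^{3/2})$ users [12]. ∎
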